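\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sech}{sech}
\def\ney{\mathrm{ney}}
\def\low{\hat\tau_{\mathrm L}}

\begin{document}
\title{Validity, Power and Sample Size Under Rerandomization\\ for Every Finite Population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Power and sample size calculations for randomized experiments rest on central limit theorems, whose conditions involve unobserved outcomes and cannot be checked. Without such conditions, no finite 95\% confidence interval for the average treatment effect is valid. We show that this obstacle is confined to a fixed number of subjects, and we determine that number. Let $\tau_k^+$ be the average effect after the $k$ smallest individual effects are removed, and let $\bar p$ be the proportion of subjects in the larger group. If $\bar p^{\,k+1}>\alpha$, no level-$\alpha$ test of $\tau_k^+\le 0$ is consistent, under any design. If $\bar p^{\,k+1}<\alpha$, a corrected version of the usual test under rerandomization has level $\alpha$ for all potential outcomes, once the sample size exceeds a value that does not depend on them. The correction costs no asymptotic power. With equal groups and $\alpha=0.025$, the threshold is five subjects, however large the experiment. For equal groups we also give closed-form tests that are valid in finite samples for every population, and finite-sample power guarantees that match the classical sample size formula to first order.
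\end{abstract}

\section{Introduction}

We study treatment-control experiments in which the potential outcomes are fixed and only the assignment is random (Neyman, 1923). Under rerandomization, assignments are redrawn until the covariates are balanced (Morgan and Rubin, 2012). Li et al.\ (2018) derived the limiting distribution of the mean-difference estimator under this design, and Wang and Li (2022) allowed the balance criterion to change with the sample size. Branson et al.\ (2022) turned the limiting distribution into power and sample size formulas and showed how they depend on treatment effect heterogeneity. A sample size calculation promises a level and a power at a particular sample size. These results deliver that promise only in the limit, and only if no subject has a dominant potential outcome.

The restriction matters. Chen et al.\ (2026) showed that a few dominant subjects can reduce the coverage of the usual 95\% interval to one half, even with equal groups. No other interval escapes, because one unobserved outcome can move the average effect arbitrarily far. This is the finite-population form of the theorem of Bahadur and Savage (1956).

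Existing finite-sample guarantees each give something up. Studentized randomization tests are exact for constant effects but only asymptotically valid for the average effect (Wu and Ding, 2021; Cohen and Fogarty, 2022). Exact inference for the average effect is available for binary outcomes (Rigdon and Hudgens, 2015; Li and Ding, 2016), and Sudijono et al.\ (2026) proved that Fisher's test provides it in balanced designs. Concentration inequalities cover outcomes with known bounds, but use multipliers larger than the Normal quantile (Sandoval et al., 2026; Freidling, 2026). Closest to our aim, Caughey et al.\ (2023) obtained exact inference with no assumption on the outcomes, but for quantiles of the individual effects and not their average.

This work establishes what randomization alone justifies about the average effect. It justifies the usual inference, with the usual asymptotic power, for the average over all but about $\log(1/\alpha)/\log(1/\bar p)$ subjects. Theorems \ref{t1} and \ref{t2} identify this number exactly, for rerandomization and complete randomization with any allocation. Trimming a number of points of order $\log(1/\alpha)$ is familiar from robust mean estimation (Lugosi and Mendelson, 2021). There the data are trimmed and a variance is assumed. Here the estimand is trimmed and nothing is assumed.

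The correction in Theorem \ref{t2} involves a sequence that we do not compute. For equal groups, Theorems \ref{t3} and \ref{t4} give fully explicit tests, under complete randomization and under rerandomization within batches. Theorems \ref{t5} and \ref{t6} give finite-sample power guarantees. All proofs are in the supplementary material.

\section{Notation and Trimmed Average Effects}

There are $N$ subjects, with covariates $X_i\in\mathbb R^K$, real potential outcomes $Y_i(1)$ and $Y_i(0)$, and effects $\tau_i=Y_i(1)-Y_i(0)$ averaging to $\tau$. We call a choice of the $2N$ potential outcomes a population. Subject $i$ receives $Z_i\in\{0,1\}$ and reveals $Y_i=Y_i(Z_i)$. Group $z$ has size $N_z=p_zN$, and $\hat\tau$ is the difference between the two group means. We write $S_z^2$, $S_\tau^2$ and $S_X^2$ for the population variances of the $Y_i(z)$, $\tau_i$ and $X_i$, with divisor $N-1$. Throughout, $0<\alpha<1/2$, $z_\beta$ is the standard Normal $\beta$-quantile, and $\bar\Phi=1-\Phi$.

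For an integer $0\le k<N$, let $\tau_k^+$ be the average of the $N-k$ largest effects, and $\tau_k^-$ the average of the $N-k$ smallest. Thus $\tau_k^+>0$ says that the treatment helps on average once at most $k$ subjects are set aside. For weights $w\in[0,1]^N$ with $\sum_i(1-w_i)\le k$,
\begin{equation}\label{weights}
\tau_k^-\sum_i w_i\ \le\ \sum_i w_i\tau_i\ \le\ \tau_k^+\sum_i w_i ,
\end{equation}
because these weights form a polytope whose vertices are indicators of sets of at least $N-k$ subjects.

We state results for lower confidence limits for $\tau_k^+$. Negating the outcomes gives upper limits for $\tau_k^-$, and the resulting interval meets $[\tau_k^-,\tau_k^+]$ with probability at least $1-2\alpha$. If $\tau_i\ge\tau-\Delta$ for all $i$, then
\[
\tau\le\tau_k^+\le\tau+k\Delta/(N-k).
\]
Any bound on heterogeneity therefore converts our limits into limits for $\tau$ itself, at a cost of order $1/N$.

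\section{Validity and Power Under Rerandomization}

\subsection{Large-Sample Inference}\label{s:recall}

Rerandomization conditions a complete randomization on $M\le a$, where
\[
M=(N_1N_0/N)(\bar X_1-\bar X_0)^{\rm T}(S_X^2)^{-1}(\bar X_1-\bar X_0).
\]
Complete randomization is the case $a=\infty$. We separate the usual regularity conditions into a part that the experimenter can see and a part that she cannot.

\begin{condition}[Design]\label{c1}
$K$ and $a\in(0,\infty]$ are fixed, $p_1$ has a limit in $(0,1)$, $S_X^2$ has a nonsingular limit, and $\max_i\|X_i-\bar X\|^2/N\to0$.
\end{condition}

\begin{condition}[Outcomes]\label{c2}
$S_1^2$, $S_0^2$, $S_\tau^2$ and the covariances $S_{z,X}$ of $Y_i(z)$ with $X_i$ have finite limits, and $\max_{i,z}\{Y_i(z)-\bar Y(z)\}^2/N\to0$.
\end{condition}

Let $S^2_{z|X}=S_{z,X}(S_X^2)^{-1}S_{z,X}^{\rm T}$, and define $S^2_{\tau|X}$ in the same way from $S_{1,X}-S_{0,X}$. Put
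\[
\tilde V_\ney=\frac{S_1^2}{p_1}+\frac{S_0^2}{p_0},\qquad V=\tilde V_\ney-S_\tau^2,\qquad
VR^2=\frac{S^2_{1|X}}{p_1}+\frac{S^2_{0|X}}{p_0}-S^2_{\tau|X}.
\]
Let $\tilde V$ denote either $\tilde V_\ney$ or the smaller bound $\tilde V_\ney-S^2_{\tau|X}$ of Ding et al.\ (2019), and let $\tilde R^2=VR^2/\tilde V$. Replacing $S_z^2$ and $S_{z,X}$ by their within-group sample versions gives $\hat V_\ney$, $\hat V$ and $\hat R^2$. We truncate $\hat V$ at zero and $\hat R^2$ to $[0,1]$, with $\hat R^2=0$ if $\hat V=0$.

Let $L_{K,a}$ be the first coordinate of a standard Normal vector in $\mathbb R^K$ conditioned to have squared length at most $a$. Let $\epsilon_0$ be an independent standard Normal variable. Write $\nu_\beta(R^2)$ and $\overline{\mathcal V}_{R^2}$ for the $\beta$-quantile and survival function of $(1-R^2)^{1/2}\epsilon_0+RL_{K,a}$, whose density is symmetric and log-concave.

We use the following results of Li and Ding (2017) and Li et al.\ (2018). Under Condition \ref{c1}, $M$ converges in distribution to $\chi_K^2$ under complete randomization. If Condition \ref{c2} also holds, the sample variances and covariances are consistent under rerandomization. If moreover $\lim V>0$, then under rerandomization
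\begin{equation}\label{clt}
(N/V)^{1/2}(\hat\tau-\tau)\ \Rightarrow\ (1-R^2)^{1/2}\epsilon_0+RL_{K,a},
\qquad
\nu_{1-\alpha}(\tilde R^2)\tilde V^{1/2}\ge\nu_{1-\alpha}(R^2)V^{1/2},
\end{equation}
with population quantities replaced by their limits. The usual test rejects when $\hat\tau>\nu_{1-\alpha}(\hat R^2)\hat V^{1/2}N^{-1/2}$. Branson et al.\ (2022, Theorem 1) showed that, when $N^{1/2}\tau$ converges, its power is
\begin{equation}\label{power}
\overline{\mathcal V}_{R^2}\left\{\frac{\nu_{1-\alpha}(\tilde R^2)\tilde V^{1/2}-N^{1/2}\tau}{V^{1/2}}\right\}+o(1).
\end{equation}

\subsection{How Many Subjects Must Be Trimmed}

We now drop Condition \ref{c2}. The first theorem limits what any procedure can do.

\begin{theorem}\label{t1}
Consider any design with fixed group sizes, let $\bar N=\max(N_1,N_0)$, and let $k<\bar N$. Suppose a test, possibly randomized, rejects with probability at most $\alpha$ in every population with $\tau_k^+\le0$. Then in every population its rejection probability is at most
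\[
\alpha\binom{N}{k+1}\Big/\binom{\bar N}{k+1}.
\]
\end{theorem}

With $\bar p=\lim\max(p_1,p_0)$, the bound tends to $\alpha/\bar p^{\,k+1}$. If $\bar p^{\,k+1}>\alpha$, power stays away from one however large the effect and the sample are. The case $k=0$ is the impossibility result for $\tau$.

The next theorem shows that this is the only obstacle. Let $\hat b$ be the larger of the two within-group ranges of the observed outcomes, and define
\begin{equation}\label{limit}
\low=\hat\tau-\nu_{1-\alpha}(\hat R^2)\hat V^{1/2}N^{-1/2}-\eta_N\hat V_\ney^{1/2}N^{-1/2}-C_N\hat b/N .
\end{equation}

\begin{theorem}\label{t2}
Assume Condition \ref{c1}. Fix $k$ with $\bar p^{\,k+1}<\alpha$, and let $C_N\to\infty$. There are an integer $N^*$ and positive numbers $\eta_N\to0$, neither depending on the potential outcomes, such that the following hold under rerandomization.
\begin{itemize}
\item[(i)] For every $N\ge N^*$ and every population, $\pr(\low>\tau_k^+)\le\alpha$.
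\item[(ii)] Suppose that Condition \ref{c2} holds, $\lim V>0$, $N^{1/2}\tau$ converges, and
\[
C_N\max_{i,z}|Y_i(z)-\bar Y(z)|/N^{1/2}\to0 .
\]
Then the test that rejects when $\low>0$ has power \eqref{power}.
\end{itemize}
\end{theorem}

Apart from the boundary case $\bar p^{\,k+1}=\alpha$, Theorems \ref{t1} and \ref{t2} give a complete answer. At $\alpha=0.025$, the smallest workable $k$ is 5 for equal groups and 9 for a 2:1 allocation. At that $k$, validity for all populations is free to first order. The sample size formula of Branson et al.\ (2022), including the savings from rerandomization, applies unchanged to the corrected test.

The sequence $C_N$ may diverge arbitrarily slowly. For example, $C_N=\log N$ satisfies the requirement in (ii) whenever a central moment of order greater than two is bounded. Under Condition \ref{c2} we have $\tau_k^+-\tau=o(N^{-1/2})$, so trimming is invisible in the setting of the classical theory.

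The reason for the threshold is as follows. If at most $k$ subjects have dominant outcomes, they can be trimmed, and the central limit theorem applies to the rest. If more than $k$ do, then one of these outcomes is observed except with probability about $\bar p^{\,k+1}$, and the last term of \eqref{limit} then prevents an error. The two cases concern different populations, so their error probabilities do not add.

\begin{remark}
The proof obtains $N^*$ and $\eta_N$ by a subsequence argument and gives no numerical values. It does show that any fixed $\eta>0$ can replace $\eta_N$ in (i) for all large $N$. The tests in the next section have no unspecified constants.
\end{remark}

\section{Closed-Form Tests for Equal Groups}

\subsection{Complete Randomization}

For $y\in\mathbb R^N$, let $b(y)=\max_iy_i-\min_iy_i$ and $Q(y)=\sum_i(y_i-\bar y)^2$. For $\beta>1/2$ with $z_\beta^2<N-2$, define
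\[
q_\beta=\{z_\beta^{-2}-(N-2)^{-1}\}^{-1/2},\qquad
\rho_\beta(y)=b(y)+q_\beta\{Q(y)+3b(y)^2/2\}^{1/2}.
\]
We reject the value $c$ when
\begin{equation}\label{cre}
N(\hat\tau-c)/2>\rho_{1-\alpha}(Y-cZ).
\end{equation}
Since $4Q(Y-cZ)=(N-2)\hat V_\ney+N(\hat\tau-c)^2$, this is essentially the pooled two-sample test with a continuity correction. For binary outcomes and $c=0$, the first term of $\rho_{1-\alpha}$ is the correction of Yates (1934).

\begin{theorem}\label{t3}
Consider complete randomization with $N_1=N_0$ and $N>z_{1-\alpha}^2+2$. Let $k<N$ be an integer with $k\ge2+q_{1-\alpha}(k+6)^{1/2}$. In every population, the probability that \eqref{cre} holds for some $c\ge\tau_k^+$ is at most $\alpha$.
\end{theorem}

The supremum of the rejected values is therefore a lower confidence limit for $\tau_k^+$. For $\alpha=0.025$ and $N\ge100$, we have $q_{1-\alpha}\le2$, so $k=10$ suffices. This is twice the minimum. In comparison, the uncorrected interval can fail half of the time.

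The proof shows that a test of constant effects whose critical value is a seminorm of the adjusted outcomes is automatically valid for a trimmed average effect. It then supplies such a critical value, with a nearly Normal multiplier.

\subsection{Rerandomization Within Batches}

Partition the subjects into batches $\mathcal B_1,\dots,\mathcal B_J$ of size at most $g$ before assigning treatment. Call a design batch-symmetric if exchanging treatment and control within any one batch leaves its distribution unchanged. Matched pairs are an example. So is separate rerandomization of each batch into equal halves, under any criterion that treats the two groups alike (Wang et al., 2023).

Let $D_j=\sum_{i\in\mathcal B_j}\{(2Z_i-1)Y_i-c/2\}$ and $D=\max_j|D_j|$. As in sign-change tests based on group-level estimates (Canay et al., 2017), we use only the symmetry of the batches. We reject $c$ when
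\begin{equation}\label{batch}
\sum_jD_j>D+z_{1-\alpha}\Big(\sum_jD_j^2+D^2\Big)^{1/2}.
\end{equation}

For the power calculation we use the following design. Divide the subjects at random into $J=N/g$ batches of even size $g$. In each batch, list the assignments with $g/2$ treated subjects, and keep those whose within-batch Mahalanobis distance is at most its $p_a$-quantile, where $p_a=\pr(\chi^2_K\le a)$. Draw one of these uniformly, independently across batches. A generalized inverse is used if needed. Let
\[
V_a=V\{1-R^2+R^2\,\mathrm{var}(L_{K,a})\}.
\]

\begin{theorem}\label{t4}
(i) Let $k<N$ be an integer with $k\ge g+z_{1-\alpha}(gk+g^2)^{1/2}$. Under any batch-symmetric design and in every population, the probability that \eqref{batch} holds for some $c\ge\tau_k^+$ is at most $\alpha$.

(ii) For the design above, assume Conditions \ref{c1} and \ref{c2}, $\lim V>0$, and bounded fourth central moments of the covariates and potential outcomes. If $g\to\infty$, $g^2/N\to0$ and $N^{1/2}\tau$ converges, the power of \eqref{batch} at $c=0$ is
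\[
\bar\Phi\left\{\frac{z_{1-\alpha}(V_a+S_\tau^2)^{1/2}-N^{1/2}\tau}{V_a^{1/2}}\right\}+o(1).
\]
\end{theorem}

Part (i) places no restriction on the number of covariates, the criterion or the acceptance probability. At $\alpha=0.025$, any $k\ge6.3g$ works. Part (ii) shows that this explicit test retains the variance reduction from rerandomization. With constant effects, the required sample size is $V_a/V$ times that under complete randomization, and this ratio tends to $1-R^2$ as $a\to0$.

\section{Sample Size Calculations in Finite Samples}

We return to complete randomization with equal groups and fix a target power $\gamma\in(1/2,1)$. Assume $N-2>\max(z_{1-\alpha}^2,z_\gamma^2)$. The classical sample size is
\[
N_{\rm cr}=(z_{1-\alpha}\tilde V_\ney^{1/2}+z_\gamma V^{1/2})^2/\tau^2 .
\]

\begin{theorem}\label{t5}
Suppose that $\tau>0$ and that all potential outcomes lie in an interval of length $B$. The test \eqref{cre} at $c=0$ has power at least $\gamma$ if
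\begin{align}
N\tau>{}&q_{1-\alpha}\{(N-1)\tilde V_\ney+N\tau^2+6B^2\}^{1/2}+q_\gamma\{(N-1)V+6B^2\}^{1/2}\nonumber\\
&+\{4+q_{1-\alpha}(1+q_\gamma)\}B.\label{size}
\end{align}
There is a constant $C$, depending only on $\alpha$ and $\gamma$, such that \eqref{size} holds whenever $N\ge N_{\rm cr}+CB/\tau$.
\end{theorem}

The test does not use $B$, so a wrong planning value cannot affect the level. As an illustration, take outcomes in $[0,1]$, $\alpha=0.025$ and $\gamma=0.8$. With worst-case variances, the classical formula gives about 785 subjects for $\tau=0.1$ and 19,622 for $\tau=0.02$. Inequality \eqref{size} guarantees the power with 950 and 20,400 subjects.

The bound on the outcomes can also be removed from the power guarantee. Before the experiment, fix an interval $I$ of length $B$ and an integer $j\ge1$. The clipped test moves each observed outcome to the nearest point of $I$. It rejects if at most $j$ outcomes were moved and \eqref{cre} holds at $c=0$ for the clipped data.

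\begin{theorem}\label{t6}
Let $k$ be as in Theorem \ref{t3}. Let $\ell$ be an integer with $\ell>2j+2+q_{1-\alpha}(\ell+6)^{1/2}$ and $k+\ell<N$.
\begin{itemize}
\item[(i)] The clipped test rejects with probability at most $\alpha$ in every population with $\tau^+_{k+\ell}\le0$.
\item[(ii)] Suppose $I$ contains $\bar Y(z)\pm\{N\tilde V_\ney/(2j)\}^{1/2}$ for $z=0,1$. The power is at least $\gamma$ if \eqref{size} holds with $V$ replaced by $\tilde V_\ney$ and $\tau$ replaced by $(1-j/N)\tau_j^-$.
\end{itemize}
\end{theorem}

With $B$ of order $(N\tilde V_\ney/j)^{1/2}$, part (ii) requires the textbook sample size
\[
(z_{1-\alpha}+z_\gamma)^2\tilde V_\ney/(\tau_j^-)^2
\]
multiplied by $1+O(j^{-1/2}+j/N)$. This holds uniformly over all populations with the planned variances. The only other inputs are a rough location and a trimmed effect size.

\section{Discussion and Conclusion}

Randomization alone cannot support inference for the average effect, but it supports inference with full first-order power for the average over all but a few subjects. The regularity conditions of the classical theory are needed only to ensure that those few subjects do not matter.

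Two gaps remain between our sharp results and our explicit ones. Theorem \ref{t2} attains the smallest $k$ for any allocation, but its constants are not explicit. The closed-form tests require equal assignment probabilities and trim more subjects than necessary, especially with large batches. An explicit test for the design of Morgan and Rubin (2012) at the smallest $k$ would close both gaps. We have also not treated experiments with more than two groups.

\newpage
\begin{center}{\LARGE Supplementary Material}\end{center}
\appendix

Appendices A and B prove the two halves of the threshold, Theorems \ref{t1} and \ref{t2}. Appendix C proves Theorem \ref{t3}, along with three lemmas that are used afterwards. Appendices D, E and F prove Theorems \ref{t4}, \ref{t5} and \ref{t6}.

\section{Proof of Theorem \ref{t1}}

Suppose $\bar N=N_0$. Fix a population, and let $\varphi\in[0,1]$ be the test function. Given a set $\mathcal A$ of $k+1$ subjects, decrease $Y_i(1)$ by a common amount for all $i\in\mathcal A$. At least one member of $\mathcal A$ enters $\tau_k^+$, so a large enough decrease gives $\tau_k^+\le0$. The observed data are unchanged whenever all of $\mathcal A$ receives control. Hence, in the original population,
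\[
E\big[\varphi\,1\{Z_i=0\text{ for all }i\in\mathcal A\}\big]\le\alpha .
\]
Every assignment places exactly $\binom{N_0}{k+1}$ such sets in control. Summing over the $\binom N{k+1}$ sets gives the bound. If $\bar N=N_1$, increase $Y_i(0)$ instead.

\section{Proof of Theorem \ref{t2}}

The probability of acceptance tends to $p_a>0$. Thus any event whose probability vanishes under complete randomization also has vanishing probability under rerandomization.

Under the assumptions of (ii), the last two terms of \eqref{limit} are $o_{\pr}(N^{-1/2})$ for any $\eta_N\to0$. Part (ii) then follows from \eqref{clt}, Slutsky's theorem and the continuity of the limiting distribution.

For (i), write $\low(\eta)$ for \eqref{limit} with a fixed $\eta>0$ in place of $\eta_N$. We claim that, for each $\eta$ and all large $N$, the event
\[
\mathcal F=\{\low(\eta)>\tau_k^+\}
\]
has probability at most $\alpha$ in every population. Given the claim, choose $n_1<n_2<\cdots$ so that it holds with $\eta=1/j$ for $N\ge n_j$. Then take $N^*=n_1$, and $\eta_N=1/j$ for $n_j\le N<n_{j+1}$.

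If the claim fails, there is a subsequence of sample sizes, with a population for each, along which $\pr(\mathcal F)>\alpha$. We find a further subsequence with $\limsup\pr(\mathcal F)<\alpha$, which is a contradiction.

\emph{Step 1: normalization.} The event $\mathcal F$ is unchanged if we add a constant to all the $Y_i(1)$, add a constant to all the $Y_i(0)$, or multiply all outcomes by a positive number. We may therefore assume that zero is a median of both sets of potential outcomes. Let $r_i=\max_z|Y_i(z)|$, and label the subjects so that $r_1\ge r_2\ge\cdots$.

Let $\mathcal E$ be the event that each group contains an observed outcome that is at least zero and one that is at most zero. Under complete randomization, $\pr(\mathcal E^c)\le2\sum_z(1-p_z)^{N/2}\to0$. On $\mathcal E$, every observed outcome satisfies $|Y_i|\le\hat b$. Since $\nu_{1-\alpha}\ge0$, we always have $\low(\eta)\le\hat\tau-C_N\hat b/N$.

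Suppose $r_{k+1}=0$ along a subsequence. Then $\tau_k^+\ge0$, and on $\mathcal E$ we have $\hat\tau\le k\hat b/\min(N_1,N_0)\le C_N\hat b/N$ for large $N$. So $\pr(\mathcal F)\to0$. Otherwise we rescale so that $\sum_{i>k}r_i^2=N$, and pass to a subsequence along which $r_{k+1}/N^{1/2}\to r\in[0,1]$.

\emph{Step 2: a large observed outcome prevents an error.} Form a population by setting both outcomes of the first $k$ subjects to zero, and mark its quantities with $\circ$. The average of $\tau_i$ over $i>k$ is bounded and is at most $\tau_k^+$. Hence
\begin{equation}\label{bulk}
\tau^\circ\le\tau_k^++O(N^{-1}).
\end{equation}
The variances in this population are bounded, so Chebyshev's inequality gives $\hat\tau^\circ-\tau^\circ=O_{\pr}(N^{-1/2})$. On $\mathcal E$ we have $|\hat\tau-\hat\tau^\circ|\le k\hat b/\min(N_1,N_0)$. Therefore, on $\mathcal E$,
\[
N^{1/2}\{\low(\eta)-\tau_k^+\}\le O_{\pr}(1)-\{C_N-O(1)\}\,\hat b/N^{1/2}.
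\]
Because $C_N\to\infty$,
\begin{equation}\label{large}
\pr(\mathcal F,\ \hat b>\delta N^{1/2})\to0\qquad\text{for every }\delta>0.
\end{equation}

\emph{Step 3: the case $r>0$.} For each $i\le k+1$, designate one potential outcome of absolute value $r_i$. Let $\mathcal H$ be the event that none of these $k+1$ outcomes is observed. On $\mathcal E\cap\mathcal H^c$, we have $\hat b\ge r_{k+1}$. By \eqref{large} with $\delta=r/2$,
\[
\pr(\mathcal F)\le\pr(\mathcal H)+o(1).
\]
The event $\mathcal H$ prescribes the assignments of $k+1$ subjects. Its probability under complete randomization is thus at most $\bar p^{\,k+1}+o(1)$. Given $\mathcal H$, the other subjects are completely randomized, and they satisfy Condition \ref{c1} with the same limits. Deleting $k+1$ subjects changes $N^{1/2}(\bar X_1-\bar X_0)$ by $o(1)$, because $\max_i\|X_i-\bar X\|=o(N^{1/2})$. So $\pr(M\le a\mid\mathcal H)\to p_a$ under complete randomization. By Bayes' rule, under rerandomization,
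\[
\limsup\pr(\mathcal F)\le\bar p^{\,k+1}<\alpha .
\]

\emph{Step 4: the case $r=0$.} Pass to a subsequence along which each of the $2k$ ratios $|Y_i(z)|/N^{1/2}$, $i\le k$, converges in $[0,\infty]$. Call an outcome large if its limit is positive. Replace the large outcomes by zero, and mark the new population with $*$.

If no large outcome is observed, the two populations give the same data. If one is observed and $\mathcal E$ holds, then $\hat b>\delta N^{1/2}$ for some fixed $\delta>0$ and all large $N$. Also $\tau^*=\tau^\circ+o(N^{-1/2})$. By \eqref{bulk} and \eqref{large},
\begin{equation}\label{tame}
\pr(\mathcal F)\le\pr\Big\{N^{1/2}(\hat\tau^*-\tau^*)>\nu_{1-\alpha}(\hat R^{*2})(\hat V^*)^{1/2}+\eta(\hat V_\ney^*)^{1/2}-o(1)\Big\}+o(1).
\end{equation}

All starred outcomes are uniformly $o(N^{1/2})$, and their squares sum to between $N$ and $2N+o(N)$. So Condition \ref{c2} holds for them along a further subsequence. Zero is still a median in each arm, and a mean lies within one standard deviation of any median. It follows that $S_1^{*2}+S_0^{*2}\ge1/2$, so $\hat V^*_\ney$ has a positive probability limit.

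If $V^*\to0$, then $N^{1/2}(\hat\tau^*-\tau^*)\to0$ in probability by Chebyshev's inequality, and \eqref{tame} tends to zero. Otherwise \eqref{clt} applies. The threshold in \eqref{tame} then converges in probability to a number strictly greater than the $(1-\alpha)$-quantile of the limiting distribution. That distribution has a log-concave density, so the limit of the right side of \eqref{tame} is less than $\alpha$. This proves the claim, and with it Theorem \ref{t2}.

\section{Proof of Theorem \ref{t3}}

Let $\xi_i=2Z_i-1$ and $m_i=\{Y_i(1)+Y_i(0)\}/2$, so that $Y_i=m_i+\xi_i\tau_i/2$. We use three lemmas. The first carries validity from fixed vectors to heterogeneous effects.

\begin{lemma}\label{transfer}
Let $\xi$ have any distribution on $\{-1,1\}^N$. Let $\rho$ be a seminorm with
\[
\pr\{\langle\xi,y\rangle>\rho(y)\}\le\alpha\qquad\text{for every fixed }y\in\mathbb R^N.
\]
Suppose that $\|u\|^2\le k$ for all $u\in[-1,1]^N$ satisfying $\|u\|^2\le\rho(u)$. Then, in every population,
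\[
\pr\big\{\langle\xi,Y-c\xi/2\rangle>\rho(Y-c\xi/2)\text{ for some }c\ge\tau_k^+\big\}\le\alpha .
\]
\end{lemma}

\begin{proof}
Define $h(y)=\inf_{y'}\{\rho(y')+\|y-y'\|_1\}$. This function is finite and sublinear, so it is the support function of the set of linear functionals that it dominates. That set is
\[
U=\{u\in[-1,1]^N:\langle u,y\rangle\le\rho(y)\text{ for all }y\},
\]
which is compact and convex. Taking $y=u$ shows that $\|u\|^2\le k$ on $U$. Since $\langle\xi,y\rangle\le\langle\xi,y'\rangle+\|y-y'\|_1$, passing to the limit along a minimizing sequence gives
\begin{equation}\label{hcal}
\pr\{\langle\xi,y\rangle>h(y)\}\le\alpha\qquad\text{for every fixed }y.
\end{equation}

Put $\delta_i=(\tau_i-\tau_k^+)/2$. Let $u$ maximize $\sum_i(u_im_i-\delta_iu_i^2/2)$ over $U$, and set $y_i=m_i-\delta_iu_i$. Neither $u$ nor $y$ is random. The vector $y$ is the gradient of the objective at $u$, and $U$ is convex. First-order optimality therefore gives $\langle u,y\rangle=h(y)$. Concavity of the objective is not needed.

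Suppose some $c\ge\tau_k^+$ is rejected. Since $u\in U$, we have $\langle\xi-u,Y-c\xi/2\rangle>0$. This expression is nonincreasing in $c$, because $\langle\xi-u,\xi\rangle\ge0$. It is therefore positive at $c=\tau_k^+$, where the adjusted outcomes are $m_i+\xi_i\delta_i$. Using $\xi_i^2=1$,
\[
0<\sum_i(\xi_i-u_i)(m_i+\xi_i\delta_i)=\langle\xi-u,y\rangle+\sum_i(1-u_i^2)\delta_i .
\]
The last sum is nonpositive, by \eqref{weights} with $w_i=1-u_i^2$. Hence $\langle\xi,y\rangle>\langle u,y\rangle=h(y)$, and \eqref{hcal} completes the proof.
\end{proof}

\begin{lemma}\label{kernel}
Let $G(\theta)=E\prod_l\sech(\theta c_l)$, where the vector $(c_l)$ takes finitely many values, and let $w=E\sum_lc_l^2>0$. If $s\ge xw^{1/2}$ with $x\ge0$, then
\[
\int_{-\infty}^0e^{s\theta}G(\theta)\,d\theta\le\frac{\bar\Phi(x)}{\Phi(x)}\int_0^\infty e^{s\theta}G(\theta)\,d\theta .
\]
\end{lemma}

\begin{proof}
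For $c\ge0$, the function $v\mapsto\log\sech(cv^{1/2})$ has derivative $-c\tanh(cv^{1/2})/(2v^{1/2})$, which is nondecreasing and starts at $-c^2/2$. Products and mixtures preserve log-convexity. So $\log G(v^{1/2})$ is convex in $v$, with derivative $-w/2$ at zero. It follows that $f(\theta)=G(\theta)e^{w\theta^2/2}$ is nondecreasing on $[0,\infty)$.

We may assume that the integral on the right is finite. Let $\Theta$ have density proportional to $e^{s\theta-w\theta^2/2}$ on $[0,\infty)$. Since $G$ is even, the ratio of the two integrals is $E\{f(\Theta)e^{-2s\Theta}\}/Ef(\Theta)$. A nondecreasing and a nonincreasing function of $\Theta$ are negatively correlated. The ratio is thus at most
\[
Ee^{-2s\Theta}=\bar\Phi(s/w^{1/2})/\Phi(s/w^{1/2})\le\bar\Phi(x)/\Phi(x).\qedhere
\]
\end{proof}

Normal bounds for sums of random signs usually carry a constant factor (Bentkus and Dzindzalieta, 2015). The next lemma uses a continuity correction instead. The idea of differentiating along an exponential family and comparing with a Normal integral is adapted from the binomial bound of Zubkov and Serov (2013).

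\begin{lemma}\label{tails}
(a) Let $\zeta_1,\dots,\zeta_J$ be independent fair signs, and let $d=\max_j|d_j|$. For $x\ge0$,
\[
\pr\Big\{\sum_jd_j\zeta_j>d+x\Big(\sum_jd_j^2+d^2\Big)^{1/2}\Big\}\le\bar\Phi(x).
\]
(b) Under complete randomization with equal groups, $\pr\{\langle\xi,y\rangle>\rho_\beta(y)\}\le1-\beta$ for every fixed $y$, whenever $\beta>1/2$ and $z_\beta^2<N-2$.
\end{lemma}

\begin{proof}
For (a), we may take all $d_j\ge0$. Let $t\ge0$ be the threshold, $T=\sum_jd_j\zeta_j$ and $T_j=T-d_j\zeta_j$. Let $F(\theta)$ be the probability that $T>t$ when the signs are independent with means $\tanh(\theta d_j)$. Differentiating one coordinate at a time gives
\begin{equation}\label{russo}
F'(\theta)=\sum_j\frac{d_j}2\,E\Big[1\{t-d_j<T_j\le t+d_j\}\,e^{\theta T_j}\sech^2(\theta d_j)\prod_{l\ne j}\sech(\theta d_l)\Big],
\end{equation}
where the expectation is over fair signs.

Thus $F'$ is a finite nonnegative combination of functions $e^{s\theta}G(\theta)$, with $G$ as in Lemma \ref{kernel}. In each term, $s>t-d$ and $w\le\sum_ld_l^2+d^2$, so $s\ge xw^{1/2}$. Also $F(-\infty)=0$, because $t\ge0$. Lemma \ref{kernel} gives
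\begin{equation}\label{odds}
F(0)=\int_{-\infty}^0F'\le\frac{\bar\Phi(x)}{\Phi(x)}\int_0^\infty F'\le\frac{\bar\Phi(x)}{\Phi(x)}\{1-F(0)\},
\end{equation}
and hence $F(0)\le\bar\Phi(x)$.

For (b), generate the assignment by pairing the subjects uniformly at random and flipping a fair coin in each pair. Given the pairing, $\langle\xi,y\rangle$ is a sum as in (a), whose coefficients are the absolute differences of $y$ within pairs. Take $t=\rho_\beta(y)$, and average $F$ and \eqref{russo} over the pairing.

Group the terms of the average according to the distinguished pair, with difference $d_*$, and the assignments of the other $N-2$ subjects. These determine the exponent $s$, which is the sum of $\xi_iy_i$ over those subjects. Given them, the remaining pairs form a uniform bijection between the $N/2-1$ treated and the $N/2-1$ control subjects. So each group is a nonnegative multiple of $e^{s\theta}G(\theta)$, with $G$ as in Lemma \ref{kernel} and
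\[
w=2d_*^2+\frac1{N/2-1}\sum_{i\text{ treated},\ l\text{ control}}(y_i-y_l)^2=2d_*^2+Q'+\frac{s^2}{N-2}.
\]
Here the sum runs over the $N-2$ subjects, and $Q'$ is their centred sum of squares. We have $Q'\le Q(y)-d_*^2/2$ and $d_*\le b(y)$. In every nonzero term,
\[
s>t-b(y)=q_\beta\{Q(y)+3b(y)^2/2\}^{1/2}.
\]
Therefore $w\le s^2\{q_\beta^{-2}+(N-2)^{-1}\}=s^2/z_\beta^2$. Now \eqref{odds} holds for the averaged function, with $x=z_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The function $\rho=\rho_{1-\alpha}$ is a seminorm that vanishes on constant vectors, and $\sum_i\xi_i=0$. So \eqref{cre} is the event $\langle\xi,Y-c\xi/2\rangle>\rho(Y-c\xi/2)$. Lemma \ref{tails}(b) gives the first hypothesis of Lemma \ref{transfer}.

If $u\in[-1,1]^N$ and $\|u\|^2\le\rho(u)$, then $\|u\|^2\le2+q_{1-\alpha}(\|u\|^2+6)^{1/2}$. The function $v-2-q_{1-\alpha}(v+6)^{1/2}$ is convex in $v$, negative at zero and nonnegative at $k$. Hence $\|u\|^2\le k$, and Lemma \ref{transfer} applies.
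\end{proof}

\section{Proof of Theorem \ref{t4}}

For (i), condition on the partition and on the assignment in each batch up to exchanging the two groups. Then $\xi=\sum_j\zeta_je_j$, where $e_j$ is a fixed vector of signs supported on $\mathcal B_j$ and the $\zeta_j$ are independent fair signs. Define the seminorm
\[
\rho(y)=\max_j|\langle e_j,y\rangle|+z_{1-\alpha}\Big\{\sum_j\langle e_j,y\rangle^2+\max_j\langle e_j,y\rangle^2\Big\}^{1/2}.
\]
Then \eqref{batch} is the event $\langle\xi,Y-c\xi/2\rangle>\rho(Y-c\xi/2)$. Lemma \ref{tails}(a) gives the first hypothesis of Lemma \ref{transfer}. For $u\in[-1,1]^N$, the Cauchy--Schwarz inequality gives
\[
\rho(u)\le g+z_{1-\alpha}(g\|u\|^2+g^2)^{1/2}.
\]
The second hypothesis follows by the convexity argument used for Theorem \ref{t3}. Lemma \ref{transfer} proves (i) conditionally, and so unconditionally.

For (ii), put
\[
T_j=2g^{-1/2}\sum_{i\in\mathcal B_j}\xi_im_i,\qquad W_j=g^{-1/2}\sum_{i\in\mathcal B_j}\tau_i .
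\]
At $c=0$, we have $D_j=g^{1/2}(T_j+W_j)/2$ and $J^{-1/2}\sum_jW_j=N^{1/2}\tau$.

Without the acceptance step, each half of a batch is a simple random sample. Fourth moments of its sums are at most those under sampling with replacement (Hoeffding, 1963, Theorem 4). Acceptance has conditional probability at least $p_a$. Therefore $ET_j^4$ and $EW_j^4$ are bounded, and $\max_j(|T_j|+|W_j|)=o_{\pr}(J^{1/2})$.

By the fourth-moment bound, the variances and covariances within $\mathcal B_1$ converge in probability to the population limits. Its largest squared deviations are $o_{\pr}(g)$. Along subsequences, Conditions \ref{c1} and \ref{c2} thus hold almost surely for this batch, and its threshold tends to $a$. Since $T_1$ is $g^{1/2}$ times the estimation error within the batch, \eqref{clt} gives its limiting distribution. Uniform integrability yields $ET_1^2=V_a+o(1)$. In addition, $EW_1^2=(1-g/N)S_\tau^2+g\tau^2$, and $ET_1W_1=0$ by symmetry.

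Two independent samples of size $g$ are disjoint with probability at least $1-g^2/N$. So any two batches, with their assignments, are within total variation distance $g^2/N$ of independent copies. Truncation and Chebyshev's inequality now give
\[
J^{-1}\sum_jT_j^2=V_a+o_{\pr}(1),\qquad J^{-1}\sum_j(T_j+W_j)^2=V_a+S_\tau^2+o_{\pr}(1).
\]
Under the conditioning used in (i), the $T_j$ have fixed absolute values and independent fair signs. Lindeberg's theorem shows that $(JV_a)^{-1/2}\sum_jT_j$ is asymptotically standard Normal. After division by $N^{1/2}/2$, the event \eqref{batch} becomes
\[
J^{-1/2}\sum_jT_j+N^{1/2}\tau>z_{1-\alpha}(V_a+S_\tau^2)^{1/2}+o_{\pr}(1),
\]
which proves (ii).

\section{Proof of Theorem \ref{t5}}

Let $\tilde m_i=m_i-\bar m$ and $v_i=\tilde m_i\tau_i$. With equal groups, $4\|\tilde m\|^2=(N-1)V$. Define $\lambda>0$ by
\[
4\lambda^2=4\|\tilde m\|^2+\sum_i\tau_i^2+6B^2=(N-1)\tilde V_\ney+N\tau^2+6B^2 .
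\]
Since $Q(Y)\le\sum_i(Y_i-\bar m)^2$ and $b(Y)\le B$,
\[
\{Q(Y)+3b(Y)^2/2\}^{1/2}\le(\lambda^2+\langle\xi,v\rangle)^{1/2}\le\lambda+\langle\xi,v\rangle/(2\lambda).
\]
Also $N\hat\tau/2=\langle\xi,\tilde m\rangle+N\tau/2$. A failure to reject therefore implies
\begin{equation}\label{fail}
\langle\xi,y\rangle\ge N\tau/2-B-q_{1-\alpha}\lambda,\qquad\text{where } y=q_{1-\alpha}v/(2\lambda)-\tilde m .
\end{equation}

The identity $2v_i=\{Y_i(1)-\bar m\}^2-\{Y_i(0)-\bar m\}^2$ shows that $b(v)\le B^2$. Moreover $Q(v)\le B^2\|\tilde m\|^2$ and $B\le\lambda$. Hence $\rho_\gamma(v)\le(1+q_\gamma)B\lambda$. By the triangle inequality,
\[
\rho_\gamma(y)\le B+q_\gamma\{(N-1)V+6B^2\}^{1/2}/2+q_{1-\alpha}(1+q_\gamma)B/2 .
\]
Under \eqref{size}, the lower bound in \eqref{fail} exceeds $\rho_\gamma(y)$. By Lemma \ref{tails}(b), \eqref{fail} has probability at most $1-\gamma$.

For the last statement, let $C_1$ and $C_2$ denote constants depending only on $\alpha$ and $\gamma$. We have $B/\tau\ge1$, $N_{\rm cr}^{1/2}\le C_1B/\tau$ and $q_\beta=z_\beta\{1+O(1/N)\}$. By subadditivity of the square root, \eqref{size} holds if $N\ge\max(N_{\rm cr},C_2)$ and
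\[
N>(NN_{\rm cr})^{1/2}+C_2N^{1/2}+C_2B/\tau .
\]
Now use $(NN_{\rm cr})^{1/2}\le(N+N_{\rm cr})/2$ and $N^{1/2}\le N_{\rm cr}^{1/2}+(N-N_{\rm cr})^{1/2}$. The inequality holds once $N-N_{\rm cr}\ge CB/\tau$ for a large enough $C$.

\section{Proof of Theorem \ref{t6}}

Call a subject exceptional if at least one of its potential outcomes lies outside $I$. Clipping is nondecreasing and 1-Lipschitz. The clipped effects are therefore $w_i\tau_i$ with $w_i\in[0,1]$, and we may take $w_i=1$ for every subject that is not exceptional.

For (i), suppose first that fewer than $\ell$ subjects are exceptional. By \eqref{weights}, the clipped effects of any $N-k$ subjects have a nonpositive sum. Theorem \ref{t3}, applied to the clipped population, bounds the rejection probability by $\alpha$.

Otherwise, choose $\ell$ exceptional subjects, and for each designate one outcome outside $I$. Put $y_i=1$ if the designated outcome is $Y_i(0)$, $y_i=-1$ if it is $Y_i(1)$, and $y_i=0$ for all other subjects. A designated outcome is unobserved exactly when $\xi_iy_i=1$. Rejection allows at most $j$ of them to be observed, so it implies
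\[
\langle\xi,y\rangle\ge\ell-2j>2+q_{1-\alpha}(\ell+6)^{1/2}\ge\rho_{1-\alpha}(y).
\]
By Lemma \ref{tails}(b), this has probability at most $\alpha$.

For (ii), recall that $\tilde V_\ney=2S_1^2+2S_0^2$. Chebyshev's inequality shows that at most $j$ subjects are exceptional, so at most $j$ outcomes are ever moved. Clipping does not increase $S_1^2$ or $S_0^2$. The clipped versions of $V$ and $\tilde V_\ney$ are thus both at most $\tilde V_\ney$.

The assumed inequality forces $\tau_j^->0$ and $N^{1/2}>q_{1-\alpha}$. By \eqref{weights}, the clipped average effect is at least $(1-j/N)\tau_j^-$. Since $N^{1/2}>q_{1-\alpha}$, the left side of \eqref{size} minus its right side is increasing in $\tau$. Hence \eqref{size} holds for the clipped population, and Theorem \ref{t5} applies.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
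\small
\item Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27.
\item Bentkus, V. K. and Dzindzalieta, D. (2015). A tight Gaussian bound for weighted sums of Rademacher random variables. \emph{Bernoulli} 21.
\item Branson, Z., Li, X. and Ding, P. (2022). Power and sample size calculations for rerandomization. arXiv:2201.02486.
\item Canay, I. A., Romano, J. P. and Shaikh, A. M. (2017). Randomization tests under an approximate symmetry assumption. \emph{Econometrica} 85.
\item Caughey, D., Dafoe, A., Li, X. and Miratrix, L. (2023). Randomisation inference beyond the sharp null: bounded null hypotheses and quantiles of individual treatment effects. \emph{J. R. Statist. Soc. B} 85.
\item Chen, X., Kiesel, J. W. and Woody, J. R. (2026). Studentized inference in randomized experiments when a few units dominate the outcome variation. arXiv:2611.03561.
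\item Cohen, P. L. and Fogarty, C. B. (2022). Gaussian prepivoting for finite population causal inference. \emph{J. R. Statist. Soc. B} 84.
\item Ding, P., Feller, A. and Miratrix, L. (2019). Decomposing treatment effect variation. \emph{J. Am. Statist. Assoc.} 114.
\item Freidling, T. (2026). Randomization inference with concentration inequalities. arXiv:2609.18586.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Am. Statist. Assoc.} 58.
\item Li, X. and Ding, P. (2016). Exact confidence intervals for the average causal effect on a binary outcome. \emph{Statist. Med.} 35.
\item Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. \emph{J. Am. Statist. Assoc.} 112.
\item Li, X., Ding, P. and Rubin, D. B. (2018). Asymptotic theory of rerandomization in treatment-control experiments. \emph{Proc. Nat. Acad. Sci.} 115.
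\item Lugosi, G. and Mendelson, S. (2021). Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Ann. Statist.} 49.
\item Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. \emph{Ann. Statist.} 40.
\item Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in \emph{Statist. Sci.} 5 (1990).
\item Rigdon, J. and Hudgens, M. G. (2015). Randomization inference for treatment effects on a binary outcome. \emph{Statist. Med.} 34.
\item Sandoval, R. J., Balakrishnan, S., Feller, A., Jordan, M. I. and Waudby-Smith, I. (2026). On nonasymptotic confidence intervals for treatment effects in randomized experiments. arXiv:2601.11744.
\item Sudijono, T., Dobriban, E. and Tchetgen Tchetgen, E. (2026). On the validity of Fisher randomization tests under the weak null. arXiv:2611.24821.
\item Wang, X., Wang, T. and Liu, H. (2023). Rerandomization in stratified randomized experiments. \emph{J. Am. Statist. Assoc.} 118.
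\item Wang, Y. and Li, X. (2022). Rerandomization with diminishing covariate imbalance and diverging number of covariates. \emph{Ann. Statist.} 50.
\item Wu, J. and Ding, P. (2021). Randomization tests for weak null hypotheses in randomized experiments. \emph{J. Am. Statist. Assoc.} 116.
\item Yates, F. (1934). Contingency tables involving small numbers and the $\chi^2$ test. \emph{Suppl. J. R. Statist. Soc.} 1.
\item Zubkov, A. M. and Serov, A. A. (2013). A complete proof of universal inequalities for the distribution function of the binomial law. \emph{Theory Probab. Appl.} 57.
\end{list}

\end{document}
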